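\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Edit Distance of Finite-Valued Transducers: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Transducers}
\keywords{transducers, finite-valuedness, edit distance, test sets}

\newcommand{\N}{\mathbb{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\rd}{\overrightarrow{d}}

\begin{document}
\maketitle

\begin{abstract}
The edit distance between two transducers is the least number of edits that suffices, on every input, to turn each output of either transducer into an output of the other. Mathew and Sunny recently proved that it is computable for finite-valued transducers, with respect to the Levenshtein, longest common subsequence and Damerau--Levenshtein distances. We give a short proof of this theorem. Apart from Weber's classical decomposition into functional transducers, the proof is self-contained; in particular, it does not assume the functional case. A single lemma on words shows that the distance can be read off the short runs of a product automaton, so the algorithm is an exhaustive search. For transducers given as unions of functional ones, this also lowers the known upper bound from triply exponential to exponential space.
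\end{abstract}

\section{Introduction}

A finite state transducer is an automaton whose transitions write words. It defines a relation between inputs and outputs, and a basic task is to compare the relations defined by two such machines. In general, even their equality is undecidable~\cite{FR68}.

The situation is better for \emph{finite-valued} transducers, which have a bounded number of outputs per input. Their equivalence is decidable~\cite{CK86}, and Weber showed that each of them can be effectively written as a finite union of \emph{functional} transducers, which have at most one output per input~\cite{Weber93,Weber96}.

Equivalence does not say how far apart two inequivalent transducers are. For this purpose, Aiswarya, Manuel and Sunny~\cite{AMS24} considered the largest edit distance between outputs on a common input. They proved it computable for functional transducers, using their decision procedure for conjugacy of rational relations~\cite{AMS23}. Mathew and Sunny~\cite{MS26} extended computability to finite-valued transducers. Their proof first passes to multi-sequential transducers and then solves two separate problems. Finiteness of the distance is reduced to the functional case, through conjugacy of loops and the theorem of Fine and Wilf. Comparison with a threshold is decided by an automaton that stores edit budgets and unmatched outputs.

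In this work, we prove the same theorem by one pumping argument. After a product construction, we have an automaton with outputs $h_0,h_1,\dots,h_m$, and we ask how far $h_0$ can be from the nearest of the other outputs. Given a run, we replace its loops by long repetitions of a few short loops, which gives a \emph{test run} of polynomial length. If $h_0$ and $h_j$ are within $k$ edits on the test run, then at each repetition some block escapes all the edits. We show that this intact block allows the repetition to be exchanged for an arbitrary loop at no extra cost, and that it also gives a bound independent of $k$. The first fact determines the value of the distance, and the second decides whether it is finite. We need no conversion to multi-sequential transducers, no automaton for edits, and no result of~\cite{AMS23,AMS24,MS26}.

Several ingredients have appeared before. From~\cite{MS26} we take the relative distance, the partition of the domain in \cref{lem:product}, and the idea that one component must serve all the loops along a run. Finding an unedited factor in a high power is a familiar step~\cite{AMS24,FJMS25,MS26}. A word $z$ with $zu=vz$ for a whole family of pairs $(u,v)$ is a \emph{common witness} in the sense of~\cite{AMS23}. Our short loops are standard generators, of the kind used in test sets for regular languages~\cite{KRJ93}. For the Hamming distance between functional transducers, a quadratic bound on finite distances and tight complexity results are given in~\cite{DHJV26}. Our contribution is the exchange lemma (\cref{lem:exchange}) and the short-run theorem that follows from it (\cref{th:short}).

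\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and use the conventions $\inf\emptyset=\min\emptyset=\infty$ and $\sup\emptyset=0$.

\subparagraph*{Words.}
The empty word is $\varepsilon$, and $|u|$ is the length of $u$. We regard $B^*$ as a submonoid of the free group $F(B)$. A pair of words is \emph{generated} by $(u_1,v_1),\dots,(u_n,v_n)$ if it lies in the subgroup of $F(B)\times F(B)$ that these pairs generate. For a fixed word $z$, the solutions $(u,v)$ of $zu=vz$ form a subgroup. Hence, if the pairs $(u_i,v_i)$ satisfy this equation, then so does every pair generated by them.

\subparagraph*{Finite state transducers.}
A \emph{transducer} $\calT$ is a nondeterministic finite automaton over an alphabet $A$ whose transitions and final states carry words over an alphabet $B$. As in the definition of finite-valued transducers in~\cite{MS26}, each transition reads one letter. The output of an accepting run is the product of the words on its transitions, followed by the word on its last state. We write $\calT(w)$ for the set of outputs on input $w$, and $\dom(\calT)$ for the set of inputs with $\calT(w)\neq\emptyset$. The transducer is \emph{finite-valued} if the sizes of the sets $\calT(w)$ are bounded, and \emph{functional} if they are at most $1$.

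Appending an end marker to all inputs moves the final outputs onto transitions, and changes none of the distances below. We therefore assume that only transitions produce output. The following is the only external result used in our proof. It is also the starting point of~\cite{MS26}.

\begin{theorem}[Weber~\cite{Weber93}]\label{th:weber}
From a finite-valued transducer $\calS$, one can construct functional transducers $\calS_1,\dots,\calS_m$ such that $\calS(w)=\calS_1(w)\cup\dots\cup\calS_m(w)$ for every input $w$.
\end{theorem}

\subparagraph*{Distances between words.}
The edit distance $d(u,v)$ is the least number of edits that turn $u$ into $v$. For the longest common subsequence distance $d_{lcs}$, an edit inserts or deletes a letter. The Levenshtein distance $d_l$ also allows substituting a letter, and the Damerau--Levenshtein distance $d_{dl}$ further allows swapping two adjacent letters. Throughout, $d$ is any one of these three metrics. Clearly,
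\[
\bigl||u|-|v|\bigr|\le d(u,v)\le |u|+|v|
\qquad\text{and}\qquad
d(uu',vv')\le d(u,v)+d(u',v').
\]
We use two more folklore properties.

\begin{proposition}\label{prop:edit}
Let $x,y,u,v$ be words and $k\in\N$.
\begin{enumerate}
\item $d(xuy,xvy)=d(u,v)$.
\item If $u\neq\varepsilon$ and $d(xu^{2k+1}y,v)\le k$, then there are a factorisation $v=XuY$ and $\mu,\nu\ge0$ with $\mu+\nu=2k$ such that $d(xu^\mu,X)+d(u^\nu y,Y)\le k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The inequality $\le$ is clear. For $\ge$, let $\tau$ erase the first letter of a word, with $\tau(\varepsilon)=\varepsilon$. If two words differ by one edit, then their images under $\tau$ differ by at most one edit. Indeed, an edit after the first letter is unaffected, and an insertion or deletion at the front remains an insertion or deletion, or vanishes. A substitution of the first letter vanishes, and a swap of the first two letters becomes a substitution. So erasing first letters does not increase $d$, and symmetrically for last letters.

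(2) Mark the $2k+1$ copies of $u$ and follow a sequence of at most $k$ edits leading to $v$. An edit \emph{damages} a copy if it deletes, substitutes or swaps one of its letters, or inserts a letter between two of them. Each edit damages at most two intact copies, so some copy stays intact. Every edit then takes place entirely to the left or entirely to the right of this copy.
\end{proof}

\subparagraph*{Distances between transducers.}
The \emph{relative distance} from $\calT$ to $\calS$ and the \emph{distance} between them are
\[
\rd(\calT,\calS)=\sup_{w\in A^*}\ \sup_{u\in\calT(w)}\ \inf_{v\in\calS(w)}d(u,v),
\qquad
d(\calT,\calS)=\max\bigl\{\rd(\calT,\calS),\,\rd(\calS,\calT)\bigr\}.
\]
Thus $d(\calT,\calS)$ is $\infty$ if the domains differ, and otherwise it is the supremum of the Hausdorff distances between $\calT(w)$ and $\calS(w)$. This is the distance studied in~\cite{MS26}.

\section{Reducing distance to the cost of an automaton}

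We first run all the components side by side, after which the input no longer matters.

\begin{definition}[Cost]
A \emph{multi-output automaton} $\calG$ is a finite automaton in which each transition $e$ carries words $h_0(e),h_1(e),\dots,h_m(e)\in B^*$, for a fixed $m\ge0$. We view runs as words over the set of transitions, and extend each $h_j$ to a morphism. We let
\[
\cost(\rho)=\min_{j\in[m]}d\bigl(h_0(\rho),h_j(\rho)\bigr),
\qquad
\cost(\calG)=\sup\{\cost(\rho)\mid \rho\text{ is an accepting run}\}.
\]
The \emph{size} of $\calG$ is the least $n>m$ that bounds both the total number of states and transitions and all the lengths $|h_j(e)|$.
\end{definition}

\begin{lemma}\label{lem:product}
From a transducer $\calT$ and a finite-valued transducer $\calS$, one can construct finitely many multi-output automata whose largest cost is $\rd(\calT,\calS)$.
\end{lemma}

\begin{proof}
Decompose $\calS$ into $\calS_1,\dots,\calS_m$ by \cref{th:weber}. For each $P\subseteq[m]$, including $P=\emptyset$, let $L_P$ be the regular language of inputs $w$ with $\{j\mid w\in\dom(\calS_j)\}=P$. Let $\calG_P$ be the product of $\calT$, the transducers $\calS_j$ for $j\in P$, and an automaton for $L_P$. A state is initial (resp.\ final) if all its components are. The output $h_0$ is that of $\calT$, and the other outputs are those of the $\calS_j$ with $j\in P$.

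On an accepting run $\rho$ with input $w$, we have $h_0(\rho)\in\calT(w)$, and the other outputs form exactly the set $\calS(w)$. Conversely, for all $w\in L_P$ and $u\in\calT(w)$, some accepting run $\rho$ on $w$ has $h_0(\rho)=u$. Since the languages $L_P$ cover $A^*$, we get $\rd(\calT,\calS)=\max_P\cost(\calG_P)$.
\end{proof}

In the next section we show that the cost of a multi-output automaton is computable (\cref{cor:cost}). Applying \cref{lem:product} in both directions then gives the theorem of Mathew and Sunny.

\begin{theorem}\label{th:main}
For each $d\in\{d_l,d_{lcs},d_{dl}\}$, the distance $d(\calT,\calS)\in\N\cup\{\infty\}$ between two given finite-valued transducers is computable.
\end{theorem}

\section{Computing cost}

The cost of an automaton is determined by its short runs, in the following sense.

\begin{theorem}[Short runs]\label{th:short}
Let $\calG$ be a multi-output automaton of size $n$, let $k\in\N$, and put $N(k)=2n^4(2k+1)(k+n^2+1)$. If every accepting run of length at most $N(k)$ has cost at most $k$, then $\cost(\calG)\le\min\{k,10n^3\}$.
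\end{theorem}

\begin{corollary}\label{cor:cost}
Let $C$ be the largest cost of an accepting run of length at most $N(10n^3)$, or $0$ if there is none. Then $\cost(\calG)=C$ if $C\le 10n^3$, and $\cost(\calG)=\infty$ otherwise. In particular, $\cost(\calG)$ is computable.
\end{corollary}

\begin{proof}
Clearly $\cost(\calG)\ge C$. If $C\le10n^3$, then \cref{th:short} with $k=C$ gives equality. If $\cost(\calG)$ is finite, then \cref{th:short} with $k=\cost(\calG)$ gives $C\le\cost(\calG)\le10n^3$.
\end{proof}

We prove \cref{th:short} in the two subsections below. The first concerns words only, and the second applies it along a run.

\subsection{Exchanging a pumped factor}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $(u_1,v_1),\dots,(u_n,v_n)$ be pairs of words with $|u_i|=|v_i|\le\ell$. Let $x,y,x',y'$ be words, let $k\in\N$, and let $t_1,\dots,t_n$ be integers greater than $k+\bigl||x|-|x'|\bigr|$. Put $U=u_1^{t_1}\cdots u_n^{t_n}$ and $V=v_1^{t_1}\cdots v_n^{t_n}$, and suppose that
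\[
d\bigl(xU^{2k+1}y,\ x'V^{2k+1}y'\bigr)\le k .
\]
Then every pair of words $(u,v)$ generated by the pairs $(u_i,v_i)$ satisfies
\[
|u|=|v|,\qquad d(xuy,x'vy')\le k,\qquad d(u,v)\le4\ell .
\]
\end{lemma}

\begin{proof}
If $U=\varepsilon$, then the only generated pair is $(\varepsilon,\varepsilon)$ and the claim is immediate. Assume that $U\neq\varepsilon$.

\medskip\noindent\textbf{An intact block.}
By \cref{prop:edit}(2), there are words $X,Y$ and $\mu+\nu=2k$ with
\[
X\cdot U\cdot Y=x'V^\mu\cdot V\cdot V^\nu y'
\qquad\text{and}\qquad
d(xU^\mu,X)+d(U^\nu y,Y)\le k .
\]
As $|U|=|V|$, the lengths of $X$ and $x'V^\mu$ differ by at most $k+\bigl||x|-|x'|\bigr|$, which is less than every $t_i$. If $|X|\ge|x'V^\mu|$, then $X=x'V^\mu z$ and $V^\nu y'=z'Y$ for words $z,z'$ such that
\begin{equation}\label{eq:block}
|z|<\min_i t_i,\qquad zU=Vz',\qquad d(xU^\mu,x'V^\mu z)+d(z'U^\nu y,V^\nu y')\le k .
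\end{equation}
Otherwise $x'V^\mu=Xz$ and $Y=z'V^\nu y'$ with $zV=Uz'$, and we obtain \eqref{eq:block} with $(x,U,y)$ and $(x',V,y')$ interchanged. The lemma is symmetric in the two sides, so we may assume \eqref{eq:block}.

\medskip\noindent\textbf{A common witness.}
We claim that $zu_1=v_1z$. This is clear if $u_1=v_1=\varepsilon$. Otherwise $|z|\le|v_1^{t_1-1}|$, so $zU=Vz'$ shows that $z$ is a prefix of $v_1^{t_1-1}$ and that $zu_1$ is a prefix of $v_1^{t_1}$. Thus $v_1z$ and $zu_1$ are prefixes of $v_1^{t_1}$ of the same length, which proves the claim.

Now $zu_1^{t_1}=v_1^{t_1}z$, and cancelling $v_1^{t_1}$ in $zU=Vz'$ leaves $zu_2^{t_2}\cdots u_n^{t_n}=v_2^{t_2}\cdots v_n^{t_n}z'$. Repeating the argument gives $zu_i=v_iz$ for all $i$, and finally $z=z'$. Hence $zu=vz$, and so $|u|=|v|$, for every generated pair $(u,v)$.

\medskip\noindent\textbf{The bound $k$.}
Substitute $V^\mu z=zU^\mu$ and $z'U^\nu=V^\nu z$ in \eqref{eq:block}. By \cref{prop:edit}(1), we can cancel $U^\mu$ and $V^\nu$ to get $d(x,x'z)+d(zy,y')\le k$. Since $x'zuy=x'vzy$, it follows that
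\[
d(xuy,x'vy')\le d(xuy,x'zuy)+d(x'vzy,x'vy')=d(x,x'z)+d(zy,y')\le k .
\]

\medskip\noindent\textbf{The bound $4\ell$.}
Let $w$ be a shortest word with $wu_i=v_iw$ for all $i$; such words exist, as $z$ is one. Suppose that $|w|\ge2\ell$. From $wu_iu_j=v_iv_jw$ we see that every $v_iv_j$ is a prefix of $w$, and therefore $v_iv_j=v_jv_i$. Pick $j$ with $v_j\neq\varepsilon$ and write $w=v_jw'$. Then $v_jw'u_i=v_iv_jw'=v_jv_iw'$, so $w'u_i=v_iw'$ for all $i$, contradicting minimality. Thus $|w|<2\ell$. As $wu=vw$, we conclude that $d(u,v)\le d(u,wu)+d(vw,v)\le4\ell$.
\end{proof}

\subsection{Building the test run}

Let $\calG$ have size $n$. A \emph{loop} at a state $q$ is a possibly empty run from $q$ to $q$, and it may visit any state several times. A few short loops generate all the others.

\begin{lemma}\label{lem:loops}
At each state $q$ there are $n$ loops, not necessarily distinct and each of length less than $2n$, such that every loop at $q$ is a product of them and their inverses in the free group over the transitions.
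\end{lemma}

\begin{proof}
For each state $p$ in the strongly connected component of $q$, fix shortest runs $\alpha_p$ from $q$ to $p$ and $\beta_p$ from $p$ to $q$. Take the loops $\alpha_p\beta_p$, and the loops $\alpha_pe\beta_{p'}$ for all transitions $e$ from $p$ to $p'$ inside the component. There are at most $n$ of them, and we pad the list with empty loops. In the free group, $(\alpha_pe\beta_{p'})(\alpha_{p'}\beta_{p'})^{-1}=\alpha_pe\alpha_{p'}^{-1}$. Along any loop at $q$, the product of these elements telescopes to that loop, because $\alpha_q$ is empty.
\end{proof}

\Cref{lem:exchange} needs pairs of words of equal length, and closeness on one pumped run does not by itself provide them. For instance, loops with outputs $(a,\varepsilon)$ and $(\varepsilon,a)$ compensate each other when they are repeated equally often. We choose the exponents to avoid such coincidences.

\begin{proof}[Proof of \cref{th:short}]
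Let $\rho$ be an accepting run. Cutting it at the last visit to its first state, and continuing in the same way after the next transition, we write
\[
\rho=c_0\,e_1\,c_1\cdots e_r\,c_r ,
\]
where the $e_i$ are transitions and the $c_i$ are loops at pairwise distinct states $q_i$. In particular, $r<n$. Let $b_{i,1},\dots,b_{i,n}$ be the loops at $q_i$ given by \cref{lem:loops}. Their outputs have length at most $2n^2$. For a run $\pi$, put $\lambda_j(\pi)=|h_0(\pi)|-|h_j(\pi)|$, and note that $|\lambda_j(e_1\cdots e_i)|\le n^2$ for all $i$ and $j$.

\medskip\noindent\textbf{Choosing the exponents.}
For $j\in[m]$, consider the linear form $\Lambda_j(a)=\sum_{i,s}\lambda_j(b_{i,s})\,a_{i,s}$, where each variable $a_{i,s}$ ranges over $[n]$. A nonzero form vanishes on at most a fraction $1/n$ of these points, as one sees by fixing all variables except one with a nonzero coefficient. Since $m<n$, we can fix a point $a$ at which none of the nonzero forms $\Lambda_j$ vanishes. Let $t=k+n^2+1$, and define the \emph{test run}
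\[
\sigma=\gamma_0^{2k+1}\,e_1\,\gamma_1^{2k+1}\cdots e_r\,\gamma_r^{2k+1},
\qquad\text{where}\quad
\gamma_i=b_{i,1}^{\,t a_{i,1}}\cdots b_{i,n}^{\,t a_{i,n}} .
\]
It is accepting, and its length is at most $n+n(2k+1)\cdot n^2t(2n-1)\le N(k)$. By hypothesis, there is $j\in[m]$ with $d(h_0(\sigma),h_j(\sigma))\le k$. Hence
\[
k\ \ge\ |\lambda_j(\sigma)|\ =\ \bigl|\lambda_j(e_1\cdots e_r)+(2k+1)\,t\,\Lambda_j(a)\bigr|\ \ge\ t\,|\Lambda_j(a)|-n^2 .
\]
As $t>k+n^2$, the integer $\Lambda_j(a)$ is $0$. By the choice of $a$, the form $\Lambda_j$ is zero, that is, $|h_0(b_{i,s})|=|h_j(b_{i,s})|$ for all $i$ and $s$.

\medskip\noindent\textbf{Restoring the loops.}
We turn $\sigma$ into $\rho$ by replacing $\gamma_i^{2k+1}$ with $c_i$, for $i=0,\dots,r$ in this order. We maintain that the images of the current run under $h_0$ and $h_j$ are within distance $k$, and that $\lambda_j$ vanishes on the loops already restored.

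At step $i$, let $(x,x')$ and $(y,y')$ be the images under $(h_0,h_j)$ of the parts of the current run before and after $\gamma_i^{2k+1}$. Then $\bigl||x|-|x'|\bigr|=|\lambda_j(e_1\cdots e_i)|\le n^2$. So \cref{lem:exchange} applies to the pairs $(h_0(b_{i,s}),h_j(b_{i,s}))$, with exponents $ta_{i,s}>k+n^2$ and $\ell=2n^2$. These pairs generate $(h_0(c_i),h_j(c_i))$ by \cref{lem:loops}, since $h_0$ and $h_j$ extend to morphisms of free groups. Therefore the replacement preserves both invariants, and moreover $d(h_0(c_i),h_j(c_i))\le8n^2$.

After the last step we have $d(h_0(\rho),h_j(\rho))\le k$. Adding the distances over the $r+1$ loops and the $r$ transitions of $\rho$ also gives $d(h_0(\rho),h_j(\rho))\le 8n^2(r+1)+2nr\le10n^3$. Thus $\cost(\rho)\le\min\{k,10n^3\}$.
\end{proof}

\section{Discussion and conclusion}

We have shown that the edit distance of finite-valued transducers can be computed by inspecting the short runs of a product automaton. \Cref{lem:product} makes no assumption on the number of outputs of $\calT$, so the same proof computes the relative distance from an arbitrary real-time transducer to a finite-valued one.

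The search in \cref{cor:cost} takes space polynomial in $n$. Indeed, it enumerates runs of length $O(n^{10})$, and $d(u,v)$ can be found in polynomial space by trying all sequences of at most $|u|+|v|$ edits. When the two transducers are given as unions of functional ones, the automata $\calG_P$ have exponential size. The distance is then computable in exponential space, whereas the procedure of~\cite{MS26} uses triply exponential space. For two functional transducers, one can test equality of the domains in polynomial space and then use their plain product, with $m=1$. Their distance is therefore polynomially bounded when finite, and computable in polynomial space. This improves the doubly exponential space bound reported in~\cite{MS26}, and matches the \textsf{PSPACE} lower bound that comes from equivalence of nondeterministic automata~\cite{SM73}.

For unions of functional transducers, the gap between \textsf{PSPACE}-hardness and exponential space remains to be closed.

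\end{document}
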